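# Routed Circuits Do Not Capture All Unitary Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Routed circuits describe quantum processes with indefinite causal order by wirings that mix tensor products, direct sums and feedback. Vanrietvelde, Ormrod, Kristjánsson and Barrett conjectured that every unitary process is obtained by fleshing out a valid routed graph. We give a four-party unitary process on five qubits that is at distance more than 1/26 from every unitary routed circuit on the same spaces.

The process makes sense for a target wire of any size. We show that no single routed graph handles all sizes, even with unlimited ancillas and approximation. We also show that routed graphs with an acyclic branch graph yield only quantum circuits with quantum control of causal order. We do not settle the weaker conjecture in which ancillas are free and the graph may also depend on the dimensions.

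## I. Introduction

A higher-order quantum process takes one operation from each of several parties and combines them into a single operation. The combination need not follow a fixed order. The quantum switch [1] applies two gates in an order controlled by a qubit. The Lugano process of Araújo and Feix, described by Baumeler and Wolf [3], goes further and violates causal inequalities in the sense of [2]. Both have unitary versions, which send reversible operations to reversible operations. The existence of such a version has been proposed as a physical requirement [4].

Drawing these processes as circuits requires feedback wires, and arbitrary feedback is inconsistent. Routed circuits [5], [6] control feedback by splitting each wire into a direct sum of sectors and prescribing which sectors a gate may connect. Vanrietvelde, Ormrod, Kristjánsson and Barrett [7] found combinatorial conditions on the resulting *routed graph* under which every choice of unitary gates gives a unitary process. They conjectured that all unitary processes arise in this way, and hence that all unitarily extendible processes do.

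The evidence has been favorable. Two-party unitary processes are direct sums of ordered circuits [8], [9], and the standard examples are routed [7]. New processes have been found by designing routed graphs [12]. The closest earlier result is due to Grothus, Abbott, Vanrietvelde and Branciard [11]. For each number of parties, they give one routed graph that produces every quantum circuit with quantum control of causal order (QC-QC [10]), in all dimensions.

We show that the conjecture on unitary processes is false, and that the theorem of [11] has no analogue for unitary processes.

### A. Approach taken in the paper

The conjecture places no bound on the size of the graph, so we need a property shared by all valid graphs. We evaluate a routed circuit as a sequence of isometries, one for each layer of its branch graph. Between two layers, the state space is a direct sum indexed by the set of parties that have already acted.

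Our process is the Lugano process with a quantum switch in one slot. On suitable inputs, no proper subset of its parties can act before the others. All four must therefore act in one layer. Inside a layer, only index values pass between nodes, whereas the two parties of the switch have to exchange a quantum system. This forces both extra dimensions and many index values.

### B. Results and plan of the paper

For every $d=2^r$ with $r\ge1$, we define a four-party unitary process $W_d$ on a space of dimension $16d$. Our results are the following.

- A unitary routed circuit for $W_d$ needs an ancilla of dimension at least $d$. In particular $W_2$ refutes the conjecture, as does every unitary process close enough to it (Theorem IV.2).
- Whatever its ancillas, a routed circuit simulating $W_d$ with error $\varepsilon$ has at least $1/(2/d+21\varepsilon)$ consistent index assignments. Hence no routed graph is universal for four parties (Theorem IV.3).
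- A routed circuit with an acyclic branch graph is a QC-QC (Theorem V.1). Loops are thus necessary for violating a causal inequality. They are not sufficient (Proposition V.2).

Section II recalls the formalism and defines $W_d$. Section III presents the layered semantics, which Section IV uses for the lower bounds. Section V treats the role of loops. The appendices contain the proofs of the structural results.

## II. Routed Circuits

Hilbert spaces are finite-dimensional unless stated otherwise. Party $k$ has an input space $I_k$ and an output space $O_k$. A *process* is a multilinear map sending operators $V=(V_k:I_k\to O_k)_k$ to an operator $W(V):P\to F$. It extends by linearity to operators that also act on private ancillas of the parties. It is *unitary* if it sends all such tuples of unitaries to unitaries.

The following definitions are those of [7], also reviewed in [11], in different notation.

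### A. The Graphs

A *routed graph* is a finite directed multigraph, possibly with open input and output arrows, together with the following data.

- Each arrow has a finite set of index values, some of them marked *one-dimensional*. An open arrow has a single value.
- Each node has a finite set of *branches*. A branch $b$ has a nonempty set $\mathrm{In}(b)$ of tuples of values on the incoming arrows, and a nonempty set $\mathrm{Out}(b)$ of tuples on the outgoing arrows. Distinct branches of a node have disjoint sets $\mathrm{In}$ and disjoint sets $\mathrm{Out}$.

A *history* assigns a value to every arrow so that, at each node, the incoming and outgoing tuples lie in $\mathrm{In}(b)$ and $\mathrm{Out}(b)$ for one branch $b$. We say that $b$ *happens*. We write $\Omega$ for the set of histories.

A *forward choice* selects an element of $\mathrm{Out}(b)$ for every branch $b$. A history *agrees* with it if each branch that happens has the selected output. *Backward choices* are defined in the same way from the sets $\mathrm{In}(b)$. The graph is *bi-univocal* if every forward choice and every backward choice agrees with exactly one history.

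The *branch graph* of a bi-univocal graph has the branches as vertices, and three kinds of edges $b\to b'$.

- There is a *green* edge if the forward choice at $b$ can affect whether $b'$ happens.
- There is a *red* edge if the backward choice at $b'$ can affect whether $b$ happens.
- There is a *solid* edge unless the arrows from the node of $b$ to the node of $b'$ carry the same one-dimensional values in all histories where both branches happen. There is none if they never happen together.

**Definition II.1.** A routed graph is *valid* if it is bi-univocal and every loop (closed walk) of its branch graph is entirely green or entirely red. Such loops are called *weak*.

Reversing all arrows preserves validity. It reverses the branch graph and exchanges the two colors.

### B. The Circuits

Assign a nonzero Hilbert space $H_a^x$, called a *sector*, to each value $x$ of each arrow $a$. Marked values receive $\mathbb C$. Put

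$$H_b^{\rm in}=\bigoplus_{x\in \mathrm{In}(b)}\ \bigotimes_a H_a^{x_a},\qquad H_b^{\rm out}=\bigoplus_{y\in \mathrm{Out}(b)}\ \bigotimes_a H_a^{y_a}.$$

**Definition II.2.** A *routed circuit*, or *fleshing out* of a valid graph, places each party at a node of its own and gives each branch an operator $U_b:H_b^{\rm in}\to H_b^{\rm out}$. At a node without a party, $U_b$ is a fixed isometry. At the node of party $k$,

$$U_b=G_b\,(V_k\otimes 1_{R_b})\,E_b,$$

where $E_b:H_b^{\rm in}\to I_k\otimes R_b$ and $G_b:O_k\otimes R_b\to H_b^{\rm out}$ are fixed isometries. The circuit is *unitary* if all these isometries are unitary.

This is the branchwise form of a one-slot comb that respects the routes. There is no limit on the number of nodes without a party.

A history $\kappa$ selects one block of each operator that happens. Contracting these blocks along the arrows gives an operator $W_\kappa(V)$ from the open inputs to the open outputs. The process of the circuit is $\sum_{\kappa\in\Omega}W_\kappa$. The conjecture we refute says that every unitary process is the process of a unitary routed circuit.

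### C. Examples

We write $X,Z$ for the Pauli matrices and $|\pm\rangle$ for the eigenvectors of $X$.

**Example II.3 (the switch).** Two operators on a target space are combined into

$$\mathrm{Sw}(V_1,V_2)=|+\rangle\langle+|\otimes V_1V_2+|-\rangle\langle-|\otimes V_2V_1 .$$

This is a unitary process. It equals $1\otimes V_1V_2$ if the operators commute, and $X\otimes V_1V_2$ if they anticommute.

**Example II.4 (the Lugano process).** Consider three qubits $A,B,C$. For $o\in\{0,1\}^3$, let

$$\omega_A(o)=(1-o_B)o_C,\quad \omega_B(o)=(1-o_C)o_A,\quad \omega_C(o)=(1-o_A)o_B,$$

$$\mathrm{Lug}(V_A,V_B,V_C)=\sum_o\ \bigotimes_{g\in\{A,B,C\}}|o_g\rangle\langle o_g|\,V_g\,Z^{\omega_g(o)} .$$

To check unitarity, let each $V_g$ be a unitary on its qubit and an ancilla. Put $Q_g^\alpha(u)=Z^\alpha V_g^\dagger|u\rangle\langle u|V_gZ^\alpha$. Then

$$\mathrm{Lug}^\dagger\,\mathrm{Lug}=\sum_o\bigotimes_g Q_g^{\omega_g(o)}(o_g).$$

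The two strings with $\omega_g=1$ differ only in $o_g$, and their other two labels vanish. Since $\sum_uQ_g^1(u)=\sum_uQ_g^0(u)=1$, all superscripts can be replaced by $0$. The sum is therefore $1$.

**Example II.5 (the process $W_d$).** Let $d=2^r$ with $r\ge1$. Parties $1$ and $2$ act on a target $\mathbb C^2\otimes\mathbb C^d$, and parties $B$ and $C$ act on qubits. Define

$$W_d(V_1,V_2,V_B,V_C)=\mathrm{Lug}\big(\mathrm{Sw}(V_1,V_2),V_B,V_C\big).$$

Qubit $A$ is the control of the switch, and the target is an ancilla of the first slot. By the previous examples, $W_d$ is a unitary process, with $\dim P=\dim F=16d$.

Suppose that $V_1V_2=(-1)^{s_A}V_2V_1$, $V_B=X^{s_B}$ and $V_C=X^{s_C}$. For $i\in\{0,1\}^3$ and any target vector $t$, we then have

$$W_d(V)\,|i\rangle|t\rangle=(-1)^{\,i\cdot\omega(i\oplus s)}\ |i\oplus s\rangle\ V_1V_2|t\rangle .\tag{1}$$

## III. Layered Semantics

The *layers* of a valid graph are the strongly connected components of its branch graph. List them in a topological order $L_1,\dots,L_m$, and put $S_j=L_1\cup\dots\cup L_j$. Proceeding layer by layer is the method of the consistency proof in [7]. We need a version with explicit intermediate spaces, and we prove it in full.

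Fix $j$ and a history. Let $T$ be the set of nodes whose branch lies in $S_j$. We count open tails as inside $T$ and open heads as outside. An arrow is *forward* if it leaves $T$, and *backward* if it enters $T$.

The *interface* $\gamma$ of the history at $S_j$ consists of $T$ and the values on these arrows. Let $H_\gamma$ be the tensor product of the corresponding sectors. Backward arrows carry one-dimensional values, because no solid edge enters $S_j$. Define

$$\mathcal H_j=\bigoplus_\gamma H_\gamma ,$$

where $\gamma$ ranges over the distinct interfaces at $S_j$. Thus $\mathcal H_0=P$ and $\mathcal H_m=F$. For a set $K$ of parties, $\Pi_K$ projects onto the interfaces for which $K$ is the set of parties in $T$.

A *transition* of $L_j$ is the following data, read from a history:

- its interfaces $\gamma$ at $S_{j-1}$ and $\gamma'$ at $S_j$;
- the set $M$ of branches of $L_j$ that happen;
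- their inputs $x_b$ and outputs $y_b$.

No solid edge lies inside a layer. The blocks of the operators $U_b$, $b\in M$, therefore act in parallel and define a map $H_\gamma\to H_{\gamma'}$. Let $\Lambda_j(V):\mathcal H_{j-1}\to\mathcal H_j$ be the sum of these maps over all transitions.

**Theorem III.1.** Let $W$ be the process of a routed circuit.

1. We have $W=\Lambda_m\cdots\Lambda_1$. Expanding this product into transitions gives exactly the terms $W_\kappa$.
2. If the $V_k$ are unitary, every $\Lambda_j(V)$ is an isometry. It is unitary if the circuit is also unitary.
3. Suppose that the circuit is unitary and that $\dim I_k=\dim O_k$ for all $k$. If, in some history, the branches of all parties lie in one layer, then $\dim P\ge\prod_k\dim I_k$.

The proof is in Appendix A. We write

$$\mathrm{Pre}_j=\Lambda_j\cdots\Lambda_1,\qquad \mathrm{Post}_j=\Lambda_m\cdots\Lambda_{j+1}.$$

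Each node occurs once in a history. Hence $\Pi_K\mathrm{Pre}_j(V)$ depends only on the parties in $K$, and $\mathrm{Post}_j(V)\Pi_K$ depends only on the parties outside $K$.

## IV. The Counterexample

### A. The Statements

**Definition IV.1.** A process $W'$ from $P'$ to $F'$ *simulates* $W_d$ *with error* $\varepsilon$ if there are isometries $J:P\to P'$ and $J':F\to F'$ such that

$$\|W'(V)J-J'W_d(V)\|\le\varepsilon\quad\text{for all unitary }V.$$

The norm is the operator norm. The isometries allow ancillas to be prepared in any state and discarded at the end.

**Theorem IV.2.** If a unitary routed circuit simulates $W_d$ exactly, then $\dim P'\ge16d^2$. If it simulates $W_d$ with error $\varepsilon$ and $\dim P'=16d$, then $\varepsilon\ge1/\sqrt{320d}$.

For $d=2$, the last bound exceeds $1/26$.

**Theorem IV.3.** If a routed circuit, unitary or not, simulates $W_d$ with error $\varepsilon$, then its graph satisfies

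$$|\Omega|\ \ge\ \frac1{2/d+21\varepsilon}.$$

The number $|\Omega|$ does not depend on the dimensions of the sectors. This gives the following consequence.

**Corollary IV.4.** Fix a valid routed graph and take $d\ge4|\Omega|$. No fleshing out of this graph simulates $W_d$ with error below $1/(42|\Omega|)$, whatever its sectors and ancillas.

### B. No Party Goes First

Fix a routed circuit $W'$ that simulates $W_d$ with error $\varepsilon$. Let $\mathcal P$ be the set of the $d^2$ tensor products of $r$ Hermitian Pauli matrices, the identity included. A *test* is a tuple

$$V_1=X\otimes\sigma\ \text{ or }\ Z\otimes\sigma,\qquad V_2=X\otimes\tau\ \text{ or }\ Z\otimes\tau,\qquad V_B,V_C\in\{1,X\},$$

where $\sigma,\tau\in\mathcal P$ commute. It determines a string $s$ as in (1). Put

$$\Pi_{\rm mid}=1-\Pi_\varnothing-\Pi_{\{1,2,B,C\}}.$$

**Lemma IV.5.** Let $V$ be a test with string $s$, and let $\psi=|s\rangle|t\rangle$ be a unit vector. For every $j$,

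$$\|\Pi_{\rm mid}\,\mathrm{Pre}_j(V)J\psi\|^2\le20\varepsilon^2 .$$

*Proof.* Let $(k,l)$ be one of the five pairs

$$(1,C),\quad(2,C),\quad(C,B),\quad(B,1),\quad(B,2).$$

Let $g$ and $h$ be the qubits of $k$ and $l$, where parties $1$ and $2$ have qubit $A$. Write $e_g,e_h$ for the corresponding unit strings. In each case $g\ne h$ and $\omega(e_h)=e_g$. Also $\omega(000)=000$.

To *flip* party $1$ or $2$, exchange $X$ and $Z$ in its first factor. To flip $B$ or $C$, exchange $1$ and $X$. A flip changes one bit of $s$. Write $V^k,V^l,V^{kl}$ for the flipped tests.

Choose $t'$ with $V_1^kV_2^kt'=V_1V_2t$, and put $\varphi=|s\oplus e_g\rangle|t'\rangle$. At most one of $k,l$ acts on the target, so we also have $V^{kl}_1V^{kl}_2t'=V^l_1V^l_2t$. Equation (1) gives

$$W_d(V^k)\varphi=W_d(V)\psi,\qquad W_d(V^{kl})\varphi=-W_d(V^l)\psi.\tag{2}$$

Let $\Pi$ be the sum of the $\Pi_K$ with $k\in K$ and $l\notin K$. Since $\mathrm{Post}_j$ is an isometry,

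$$\Pi\,\mathrm{Pre}_j=(\mathrm{Post}_j\Pi)^\dagger\,W' .$$

The contraction $(\mathrm{Post}_j\Pi)^\dagger$ does not depend on party $k$. Each identity in (2) holds for $W'J$ up to $2\varepsilon$. Applying the contraction gives

$$\|\Pi\,\mathrm{Pre}_j(V^k)J\varphi-\Pi\,\mathrm{Pre}_j(V)J\psi\|\le2\varepsilon,$$

$$\|\Pi\,\mathrm{Pre}_j(V^{kl})J\varphi+\Pi\,\mathrm{Pre}_j(V^l)J\psi\|\le2\varepsilon .$$

Now $\Pi\,\mathrm{Pre}_j$ does not depend on party $l$. These two lines therefore bound the difference and the sum of the same two vectors. It follows that $\|\Pi\,\mathrm{Pre}_j(V)J\psi\|\le2\varepsilon$.

The five pairs form a strongly connected digraph on the parties. Every nonempty proper set $K$ thus has $k\in K$ and $l\notin K$ for one of them. Adding the five squared bounds proves the lemma. ∎

Call a history *synchronous* if the branches of all four parties lie in one layer. Let $W_{\rm syn}$ be the sum of the $W_\kappa$ over synchronous histories.

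**Lemma IV.6.** With $V$ and $\psi$ as above,

$$\|W_{\rm syn}(V)J\psi-J'W_d(V)\psi\|\le21|\Omega|\varepsilon .$$

*Proof.* Let $\nu$ be the number of layers containing a party's branch that happens in some history. Then $\nu\le4|\Omega|$. Insert $1-\Pi_{\rm mid}$ after each of these layers in $\Lambda_m\cdots\Lambda_1$. By Theorem III.1(1), the result is $W_{\rm syn}$.

Make the insertions from the last to the first. By Lemma IV.5, each changes the output vector by at most $\sqrt{20}\,\varepsilon\le5\varepsilon$. Including the simulation error, the total is at most $(5\nu+1)\varepsilon\le21|\Omega|\varepsilon$. ∎

### C. The Unitary Case

*Proof of Theorem IV.2.* If $\varepsilon=0$, Lemma IV.6 shows that a synchronous history exists. Theorem III.1(3) then gives

$$\dim P'\ge 2d\cdot2d\cdot2\cdot2=16d^2.$$

Suppose now that $\dim P'=16d$. Then $J$ is unitary, and by Theorem III.1(3) no history is synchronous. Let $L_j$ be the first layer in which a party's branch can happen. Some interface at $S_j$ contains a party, and none contains all four. On $\mathcal H_j$ we therefore have $\Pi_{\rm mid}=1-\Pi_\varnothing\ne0$.

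Since $\mathrm{Pre}_j(V)$ is unitary, the operator

$$Q=J^\dagger\mathrm{Pre}_j(V)^\dagger\,\Pi_{\rm mid}\,\mathrm{Pre}_j(V)J$$

is a nonzero projector. It does not depend on the unitaries $V$, because $\Pi_\varnothing\mathrm{Pre}_j$ does not. Every string $s$ comes from a test, so Lemma IV.5 bounds each diagonal entry of $Q$ by $20\varepsilon^2$. Hence

$$1\le\operatorname{Tr}Q\le16d\cdot20\varepsilon^2 .\qquad∎$$

### D. The General Case

In a synchronous history, parties $1$ and $2$ act in parallel. The next lemma shows that such a term has little overlap with their product. It is a form of the familiar limit on teleportation with a guessed message [13].

For a function $f$ from $\mathcal P^2$ to operators on $\mathbb C^d$, put

$$\ell(f)=\mathbb E_{\sigma,\tau}\ \frac1d\operatorname{Tr}\big[(\sigma\tau+\tau\sigma)f(\sigma,\tau)\big],$$

where $\sigma$ and $\tau$ are independent and uniform in $\mathcal P$.

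**Lemma IV.7.** If $f(\sigma,\tau)=Y'(\sigma\otimes\tau\otimes1_R)Y$ for fixed contractions $Y$ and $Y'$, then $|\ell(f)|\le2/d$.

*Proof.* The Pauli operators satisfy $\mathbb E[\sigma_{ab}\sigma_{ce}]=\delta_{ae}\delta_{bc}/d$. With $\rho$ indexing a basis of $R$, this gives

$$\mathbb E\,\frac1d\operatorname{Tr}[\tau\sigma f]=\frac1{d^3}\sum_{u,\rho}\Big(\sum_{v}\langle v|Y'|v,u,\rho\rangle\Big)\Big(\sum_{w}\langle u,w,\rho|Y|w\rangle\Big).$$

As a vector indexed by $(u,\rho)$, each bracket is a sum of $d$ vectors of norm at most $1$. By Cauchy–Schwarz, the expression has modulus at most $1/d$. The term with $\sigma\tau$ is symmetric. ∎

*Proof of Theorem IV.3.* Put $\eta=21|\Omega|\varepsilon$. We must show that $2|\Omega|/d\ge1-\eta$, so we may assume $\eta\le1$.

Take $V=(X\otimes\sigma,\ X\otimes\tau,\ 1,\ 1)$. Let $\iota$ embed $\mathbb C^d$ by setting the other four qubits to $|0\rangle$. For each synchronous history, define

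$$f_\kappa(\sigma,\tau)=\iota^\dagger J'^\dagger\,W_\kappa(V)\,J\iota .$$

The operator $W_\kappa$ is a product of contractions, one for each layer. Both $\sigma$ and $\tau$ occur in the same layer, on different tensor factors. Lemma IV.7 therefore gives $|\ell(f_\kappa)|\le2/d$.

Let $f$ be the sum of the $f_\kappa$. If $\sigma$ and $\tau$ commute, then $V$ is a test with $s=000$. Lemma IV.6 and (1) then give $\|f(\sigma,\tau)-\sigma\tau\|\le\eta$, so

$$\operatorname{Re}\frac1d\operatorname{Tr}[2\sigma\tau f(\sigma,\tau)]\ge2(1-\eta).$$

Anticommuting pairs contribute nothing to $\ell$, and at least half of all pairs commute. We conclude that

$$1-\eta\le\operatorname{Re}\ell(f)\le 2|\Omega|/d .\qquad∎$$

**Remark IV.8.** This proof does not use that the sectors are finite-dimensional. Define $W_\infty$ as in Example II.5, with target $\ell^2$. Restricting to operators of the form $V_k\otimes1$ recovers every $W_d$. Hence this single process has no routed circuit on a finite graph, even with infinite-dimensional sectors and ancillas.

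## V. The Role of Loops

The examples of [7] suggest a correspondence between weak loops and violations of causal inequalities. One direction holds in a strong form, and the other fails.

**Theorem V.1.** If the branch graph of a valid routed graph is acyclic, every fleshing out is a QC-QC.

The proof is in Appendix B. QC-QCs generate only causal correlations [10], so every routed circuit that violates a causal inequality has a weak loop. Theorem V.1 is a converse to the construction of QC-QCs as routed circuits in [11].

**Proposition V.2.** There is a valid routed graph with a weak loop all of whose fleshings out are QC-QCs.

*Proof.* Take five nodes: Start, $A$, $B$, Hub and End. The open input enters Start and the open output leaves End. The other arrows are as follows, where all letters denote bits.

| Arrow | Index |
|---|---|
| Start → $A$, Start → $B$ | a single value |
| Start → Hub | $c$ |
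| Hub → $A$, Hub → $B$ | $\alpha$, respectively $\beta$, one-dimensional |
| $A$ → Hub, $B$ → Hub | $(\alpha,u)$, respectively $(\beta,v)$ |
| Hub → End | $(c,u,v)$ |

Start and End have one branch each, allowing all values. The branch $A^\alpha$ receives $\alpha$ and chooses $u$. The branch $B^\beta$ receives $\beta$ and chooses $v$. Hub has one branch for each $(c,u,v)$, with a single input and a single output, determined by

$$\alpha=cv,\qquad\beta=(1-c)u .$$

A forward choice determines a unique history: solve for $A$ first if $c=0$, and for $B$ first if $c=1$. The only nontrivial backward choice is at End, and it names the history. The graph is thus bi-univocal.

No edge of the branch graph enters Start or leaves End, and edges from Hub lead only to End. The edges among the branches of $A$ and $B$ are the green edges $A^0\to B^\beta$ and $B^0\to A^\alpha$. So the graph is valid and has the weak loop $A^0\leftrightarrow B^0$.

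Now add a copy of $c$ to the indices of the arrows from Start to $A,B$ and from $A,B$ to Hub. Split their branches into $A^{c,\alpha}$ and $B^{c,\beta}$, keeping the same sectors and operators. The eight histories and their blocks are unchanged, so the process is unchanged. The edges among these branches are now $A^{0,0}\to B^{0,\beta}$ and $B^{1,0}\to A^{1,\alpha}$. The new graph is bi-univocal and its branch graph is acyclic. Theorem V.1 applies. ∎

## VI. Conclusion

Unitary routed circuits do not contain all unitary processes. They miss a process obtained by substituting one standard example into another. Ancillas cannot remove the obstruction uniformly, since the graph must grow with the dimension of the target.

Two questions remain. The first is whether there is a counterexample with three parties. The second is whether every finite-dimensional unitary process can be simulated when ancillas are free and the graph may depend on the process, including its dimensions. The conjecture of [7] on unitarily extendible processes amounts to this second question. Our bounds constrain such simulations but do not exclude them.

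## Appendix A. Proof of the Layered Semantics

In this appendix we prove Theorem III.1. The *dual* of a statement is the same statement for the reversed graph.

### A. Histories and Transitions

Let $S$ be one of the sets $S_j$. We use two facts throughout.

- **Locality.** No edge enters $S$. So the branches of $S$ that happen depend only on the forward choices in $S$. Dually, those outside $S$ depend only on the backward choices outside $S$.
- **Gluing.** Suppose two histories have the same interface at $S$. Taking the first on arrows incident to $T$, and the second on all other arrows, gives a history.

By repeated gluing, every composable sequence of transitions of $L_1,\dots,L_m$ comes from a history. This history is unique, since each node occurs in one of the transitions. This proves Theorem III.1(1).

**Lemma A.1.** Suppose that $b\in S$ and $b'\notin S$ happen together, and let $a$ be an arrow from the node of $b'$ to the node of $b$. All tuples in $\mathrm{Out}(b')$ and in $\mathrm{In}(b)$ have the same value on $a$.

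*Proof.* Take a forward choice agreeing with the given history, and change it arbitrarily at $b'$. By locality, $b$ still happens. So does $b'$: otherwise the new history would also agree with the old choice, against uniqueness. There is no solid edge $b'\to b$, so the value on $a$ is unchanged. The claim for $\mathrm{In}(b)$ is dual. ∎

From now on, fix a layer $L=L_j$, and write $S=S_{j-1}$, $S'=S_j$ and $\Lambda=\Lambda_j$. The corresponding sets of nodes are $T\subseteq T'$.

**Lemma A.2.** For every interface $\gamma$ at $S$, each forward choice on $L$ agrees with exactly one transition from $\gamma$. Dually, each backward choice on $L$ agrees with exactly one transition into a given $\gamma'$.

*Proof.* Take a history $\kappa$ with interface $\gamma$ and a forward choice agreeing with it. Replace this choice on $L$ by the given one. The branches that happen in $S$ and their outputs are unchanged. By Lemma A.1, so are the values on backward arrows. The new history thus provides a transition from $\gamma$.

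Now take two transitions from $\gamma$ that agree with the given choice. By gluing, we may realize both by histories equal to $\kappa$ on $T$. These histories come from forward choices that coincide on $S'$. They therefore have the same branches in $S'$, with the same outputs. The remaining data lie on arrows entering $T'$ from outside, and Lemma A.1 for $S'$ fixes them. ∎

Suppose that each $b\in L$ has complex weights $q_b$ on $\mathrm{Out}(b)$, with sum $1$. Expand $\prod_b\sum_yq_b(y)$ and group the choices by Lemma A.2. We obtain

$$\sum_{\text{transitions from }\gamma}\ \ \prod_{b\in M}q_b(y_b)=1.\tag{3}$$

Call $L$ *green* if it contains no red edge, and *red* if it contains no green edge. By validity, every layer is green or red.

**Lemma A.3.** Let $L$ be green. The transitions into a given $\gamma'$ all have the same $M$ and the same outputs. Their inputs range over the whole of $\prod_{b\in M}\mathrm{In}(b)$. They differ only on the forward arrows of $\gamma$ that enter nodes of $M$. The dual statement holds for red layers.

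*Proof.* Consider two backward choices that coincide outside $S'$. No red edge leads from the complement of $S$ into $S'$. Their histories therefore have the same branches outside $S$, and hence the same $T$, $T'$ and $M$. They also agree on the following arrows:

- arrows with head outside $T'$, because the backward choices coincide there;
- arrows from outside $T$ into a node of $M$, because there is no solid edge between the two branches;
- arrows from outside $T$ into $T$, by Lemma A.1.

So their transitions differ at most on forward arrows entering nodes of $M$.

Changing a backward choice arbitrarily on $M$ now produces every tuple of inputs, with the same $\gamma'$. Conversely, by gluing, any two transitions into $\gamma'$ come from histories that coincide outside $T'$. Such histories come from backward choices that coincide outside $S'$. ∎

### B. The Layers Are Isometries

Assume that the $V_k$ are unitary, so that every $U_b$ is an isometry. Fix orthonormal bases of the sectors, and use product bases in the spaces $H_\gamma$. For a basis vector $\xi\in H_\gamma$ and a transition from $\gamma$, write $\xi_b\in H_b^{\rm in}$ for the basis vector received by $b\in M$.

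**Red layers.** By the dual of Lemma A.3, the interface $\gamma$ determines $M$ and the inputs, while the outputs range over a full product. Thus

$$\Lambda\xi=\Big(\bigotimes_{b\in M}U_b\xi_b\Big)\otimes\xi_{\rm rest},$$

and $\Lambda$ is an isometry on each $H_\gamma$.

Let $\xi$ and $\tilde\xi$ belong to distinct interfaces. Their images are orthogonal unless two transitions from these interfaces reach the same $\gamma'$. In that case, by Lemma A.2, no backward choice agrees with both transitions. Some branch $b$ therefore occurs in both, with different inputs, and $U_b\xi_b\perp U_b\tilde\xi_b$.

Both images lie in the tensor product of the full spaces of the arrows crossing $T'$. On the forward arrows leaving the node of $b$, they have these two orthogonal vectors as tensor factors. Hence they are orthogonal.

**Green layers.** By Lemma A.3, the tuples of $\mathrm{In}(b)$ differ only on forward arrows. So $\xi_b$ depends only on $\xi$ and $b$. By Lemmas A.2 and A.3, distinct transitions from $\gamma$ reach distinct interfaces.

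Let $P_y$ project onto the output sector $y$, and put $p_b(y)=\|P_yU_b\xi_b\|^2$. For a branch occurring in no transition from $\gamma$, let $p_b$ be any probability distribution. Equation (3) gives

$$\|\Lambda\xi\|^2=\sum_{\text{transitions from }\gamma}\ \prod_{b\in M}p_b(y_b)=1 .$$

Let $\tilde\xi\ne\xi$ be another basis vector of $\mathcal H_{j-1}$. By Lemma A.3, the images are orthogonal unless the two vectors have the same $T$ and differ only on forward arrows entering nodes. In the latter case, let $D\neq\varnothing$ be the set of nodes at which they differ.

Say that a branch $b$ occurring in a transition from $\gamma$ *accepts* $\tilde\xi$ if some tuple of $\mathrm{In}(b)$ has the values of $\tilde\xi$ on the forward arrows. This defines $\tilde\xi_b$. By Lemma A.3,

$$\langle\Lambda\tilde\xi,\Lambda\xi\rangle=\sum\ \prod_{b\in M}\langle U_b\tilde\xi_b,P_{y_b}U_b\xi_b\rangle,\tag{4}$$

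where the sum runs over the transitions from $\gamma$ in which every node of $D$ carries an accepting branch of $M$.

For an accepting branch at a node of $D$, and for $z\in\mathbb C$, set

$$q_b(y)=p_b(y)+z\,\langle U_b\tilde\xi_b,P_yU_b\xi_b\rangle .$$

These weights sum to $1$, because $\tilde\xi_b\perp\xi_b$. Set $q_b=p_b$ for all other branches. A transition uses at most one branch at each node, so the coefficient of $z^{|D|}$ on the left of (3) is exactly (4). Since (3) is constant in $z$, this coefficient vanishes.

Thus $\Lambda$ is an isometry for both kinds of layer. If the circuit is unitary, apply this result to the reversed graph with the operators $U_b^\dagger$. It shows that $\Lambda^\dagger$ is also an isometry. This proves Theorem III.1(2).

### C. The Dimension Bound

Under the hypotheses of Theorem III.1(3), all the spaces $\mathcal H_j$ have dimension $\dim P$. Take a transition of $L_j$ whose set $M$ contains a branch of every party.

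If the layer is green, Lemma A.3 gives a distinct interface at $S_{j-1}$ for every tuple of inputs. Adding their dimensions yields

$$\dim\mathcal H_{j-1}\ge\prod_{b\in M}\dim H_b^{\rm in}.$$

If it is red, the dual argument bounds $\dim\mathcal H_j$ below by $\prod_{b\in M}\dim H_b^{\rm out}$. For a branch of party $k$, both $H_b^{\rm in}$ and $H_b^{\rm out}$ have dimension at least $\dim I_k$. This completes the proof of Theorem III.1. ∎

## Appendix B. Acyclic Branch Graphs

In this appendix we prove Theorem V.1. Let $\mathcal N$ be the set of parties. We use the following characterization from [10]. A process matrix $\mathsf W$ is a QC-QC if and only if there are positive semidefinite matrices $\mathsf W_{K,k}$ on $P\otimes\bigotimes_{l\in K}(I_l\otimes O_l)\otimes I_k$, for $k\notin K$, such that

$$\sum_k\operatorname{Tr}_{I_k}\mathsf W_{\varnothing,k}=1_P,\qquad \operatorname{Tr}_F\mathsf W=\sum_k\mathsf W_{\mathcal N\setminus k,k}\otimes1_{O_k},$$

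$$\sum_{k\notin K}\operatorname{Tr}_{I_k}\mathsf W_{K,k}=\sum_{k\in K}\mathsf W_{K\setminus k,k}\otimes1_{O_k}\qquad(\varnothing\ne K\ne\mathcal N).$$

The process matrix of $W$ is $|W\rangle\!\rangle\langle\!\langle W|$, where $|W\rangle\!\rangle$ is its Choi vector.

Suppose the branch graph is acyclic. Each layer $L_j$ is then a single branch $b$, and it is both green and red. Lemma A.3 and its dual give decompositions

$$\mathcal H_{j-1}=\mathcal H^0\oplus(H_b^{\rm in}\otimes R),\qquad \mathcal H_j=\mathcal H^0\oplus(H_b^{\rm out}\otimes R),$$

in which $\Lambda_j=1\oplus(U_b\otimes1_R)$. Here $\mathcal H^0$ collects the interfaces for which $b$ does not happen. The space $R$ is the direct sum over the interface data away from the node of $b$. These decompositions respect the grading by sets of parties.

For arbitrary tuples of operators $V$ and $V'$, define

$$\Gamma_{j,K}=\mathrm{Pre}_j(V')^\dagger\,\Pi_K\,\mathrm{Pre}_j(V).$$

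If $b$ belongs to no party, then $\Gamma_{j,K}=\Gamma_{j-1,K}$ for all $K$.

Suppose that $b$ belongs to party $k$, and let $k\notin K$. Take the component of $\Pi_K\mathrm{Pre}_{j-1}(V)$ in $H_b^{\rm in}\otimes R$, and apply $E_b\otimes1$. Call the result $\Phi_{j,K}(V)$. It maps $P$ to $I_k\otimes R_b\otimes R$ and is multilinear in the operators of $K$. We have

$$\Gamma_{j,K}=\Gamma_{j-1,K}-\Phi_{j,K}(V')^\dagger\Phi_{j,K}(V),$$

$$\Gamma_{j,K\cup k}=\Gamma_{j-1,K\cup k}+\Phi_{j,K}(V')^\dagger(V_k'^\dagger V_k\otimes1)\Phi_{j,K}(V).$$

Let $\Psi_{K,k}$ be the direct sum of the $\Phi_{j,K}$ over the layers of party $k$. It takes values in $I_k$ tensored with a memory space.

At $j=0$, the only nonzero term is $\Gamma_{0,\varnothing}=1$. At $j=m$, it is $\Gamma_{m,\mathcal N}=W(V')^\dagger W(V)$. Summing the increments over $j$ gives, for each $K$,

$$\delta_{K,\varnothing}1+\sum_{k\in K}\Psi_{K\setminus k,k}(V')^\dagger(V_k'^\dagger V_k\otimes1)\Psi_{K\setminus k,k}(V)$$

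$$=\sum_{k\notin K}\Psi_{K,k}(V')^\dagger\Psi_{K,k}(V)+\delta_{K,\mathcal N}\,W(V')^\dagger W(V).$$

Let $\mathsf W_{K,k}$ be $|\Psi_{K,k}\rangle\!\rangle\langle\!\langle\Psi_{K,k}|$ with the memory traced out. It is positive semidefinite. Evaluating the last identity on matrix units gives, entry by entry, the three conditions of [10]. ∎
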